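\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{exam}[theo]{Example}

\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\mathbf k}
\newcommand{\A}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\mac}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\ind}{Ind}

\begin{document}

\title[Gorenstein* simplicial posets with a simplicial skeleton]
{$h$-vectors of Gorenstein* simplicial posets\\ with a simplicial skeleton}
\author{Claude}
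\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A finite poset $P$ with a least element $\hat 0$ is \emph{simplicial} if all of
its intervals $[\hat 0,y]$ are boolean. It is then the face poset of a regular
cell complex $\Gamma(P)$ whose cells are simplices. We call the elements of $P$
\emph{faces}, and write $\A(y)$ for the set of vertices of a face $y$, so that
$\rank y=\#\A(y)$. Throughout, $d\ge 2$ is the largest rank of a face, and $P_i$
is the set of faces of rank $i$. The $h$-vector $(h_0,\dots,h_d)$ of $P$ is given
by
\begin{equation}\label{eqn:h}
h_P(t)=\sum_{i=0}^d h_it^i=\sum_{y\in P}t^{\rank y}(1-t)^{d-\rank y}.
\end{equation}
In particular $\sum h_i=\#P_d$. We put $g_i=h_i-h_{i-1}$. The poset $P$ is
\emph{Gorenstein*} over a field $\kk$ if $\Gamma(P)$ is a closed $\kk$-homology
manifold with the $\kk$-homology of $S^{d-1}$.

Two characterizations of $h$-vectors are known for such posets. Stanley
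\cite{stan91} and Masuda \cite{masu05} showed that the $h$-vectors of all
Gorenstein* simplicial posets are the symmetric non-negative integer vectors with
$h_0=1$ which either have no zero entry or have an even sum (see also
\cite{mi-re06}). For simplicial \emph{complexes} the answer is the much more
restrictive $g$-theorem. It is due to Billera and Lee \cite{bi-le81} and Stanley
\cite{stan80} for polytopes, and it has been extended to all complexes which are
Gorenstein* in characteristic two \cite{adip18,pa-pe20,APP,ka-xi23}.

Later work on the first theorem varied the topology of $\Gamma(P)$. It treats
balls \cite{koli11,mura13b}, products of spheres and odd dimensional manifolds
\cite{mura13}, and Buchsbaum posets \cite{no-sw09,br-kl14}. In all of these
results, faces of any rank at least two may share a vertex set. Here we determine
what happens between the two theorems.

\begin{defi}
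The \emph{excess} of $P$ in rank $i$ is
\[
e_i(P)=\#P_i-\#\{\A(y)\mid y\in P_i\}.
\]
We say that $P$ is \emph{$r$-strict} if $e_i(P)=0$ for all $i\le r$, that is, if
the faces with at most $r$ vertices form a simplicial complex.
\end{defi}

Every simplicial poset is $1$-strict, the $2$-strict ones are those without
multiple edges, and the $d$-strict ones are the simplicial complexes. To state the
result we need Macaulay's function. If
$a=\binom{a_i}{i}+\dots+\binom{a_j}{j}$ with $a_i>\dots>a_j\ge j\ge1$, then
$a\mac{i}=\binom{a_i+1}{i+1}+\dots+\binom{a_j+1}{j+1}$, and $0\mac{i}=0$.

\begin{theo}\label{theo:main}
Let $1\le r\le d$, and assume that $\kk$ has characteristic two or that
$r\le\lceil d/2\rceil$. An integer vector $(h_0,\dots,h_d)$ is the $h$-vector of
an $r$-strict simplicial poset of rank $d$ which is Gorenstein* over $\kk$ if and
only if the following hold.
\begin{enumerate}
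\item $h_0=1$, and $h_i=h_{d-i}\ge0$ for all $i$.
\item $h_{i+1}\le h_i\mac{i}$ for $1\le i<r$.
\item $g_i\ge 0$ for $d-r<i\le\lfloor d/2\rfloor$, and
$g_{i+1}\le g_i\mac{i}$ for $d-r<i<\lfloor d/2\rfloor$.
\item All $h_i$ are positive, or $\sum h_i$ is even.
\end{enumerate}
Every such vector is realized by a poset $P$ with $\Gamma(P)$ a PL sphere.
\end{theo}

Thus the face numbers of $r$-strict simplicial cell spheres are characterized for
all $r$ and $d$. The case $r=1$ is the Stanley--Masuda theorem and the case $r=d$
is the $g$-theorem. We use both of them, and the new cases are $2\le r\le d-1$.
In these cases we prove more: we also find all possible values of the excess in
the first rank where strictness is not required.

\begin{theo}\label{theo:excess}
Let $2\le r\le d-1$, with the same assumption on $\kk$ and $r$. Let $h$ satisfy
\textup{(1)--(4)} with $r-1$ in place of $r$, and let $e\ge0$ be an integer.
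Define $h'$ by
\[
h'_r=h'_{d-r}=h_r-e,\qquad h'_i=h_i\quad(i\ne r,\,d-r).
\]
There is an $(r-1)$-strict simplicial poset $P$ of rank $d$, Gorenstein* over
$\kk$, with $h$-vector $h$ and $e_r(P)=e$ if and only if
\begin{enumerate}
\item[(a)] $h'$ satisfies \textup{(1)--(3)} for $r$, and
\item[(b)] all $h'_i$ are positive, or $\sum h_i$ is even.
\end{enumerate}
Again $\Gamma(P)$ can be taken to be a PL sphere.
\end{theo}

Condition (b) sharpens the main theorem of \cite{masu05}. If an $(r-1)$-strict
$P$ has an odd number of facets, then $h_r(P)$ is not only positive but larger
than $e_r(P)$.

The result carries over to manifolds. Let $\Gamma(P)$ be a closed connected
manifold with reduced mod $2$ Betti numbers $\beta_i$. Put $h''_0=h''_d=1$ and
\[
h''_i=h_i-\binom di\sum_{j=1}^i(-1)^{i-j}\beta_{j-1}\qquad(0<i<d).
\]
The case $r=1$ of the next statement is due to Murai
\cite[Theorems 1.2 and 2.4]{mura13}.

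\begin{coro}\label{coro:mfd}
If $P$ is $r$-strict and $\Gamma(P)$ is a closed connected $(d-1)$-manifold $M$,
then $h''(P)$ satisfies \textup{(1)--(4)}. If $M$ is a connected sum of products
$S^p\times S^q$ with $p,q\ge r$, then every vector satisfying \textup{(1)--(4)} is
the $h''$-vector of an $r$-strict simplicial cell decomposition of $M$.
\end{coro}

The assumption on $\kk$ enters only in the necessity of (3), and we have not
removed it. We show that removing it is equivalent to the numerical $g$-conjecture
for Gorenstein* simplicial complexes over $\kk$; see the last remark of the paper.

Section~\ref{sect:topo} gives examples and describes the topological picture
behind the proofs. The necessary conditions come from the face ring
(Section~\ref{sect:ring}) and from subdividing faces of high rank
(Section~\ref{sect:sub}). The main construction is in Section~\ref{sect:ball},
where the double of one ball is glued to the boundary of another. The three
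statements above are proved in Section~\ref{sect:gore}.

\section{Relation to topology}\label{sect:topo}

We begin with three examples. The first two, which are used later, contain the
constructions for the case $r=1$ in \cite{stan91}.

\begin{exam}\label{exam:Q}
For $j\ge2$, let $\Sigma_j$ consist of two $(j-1)$-simplices with a common
boundary. Its $h$-polynomial is $1+t^j$. For $2\le j\le d/2$ the join
$Q_j=\Sigma_j*\Sigma_{d-j}$ is a PL $(d-1)$-sphere with
\[
h_{Q_j}(t)=1+t^j+t^{d-j}+t^d.
\]
It is $(j-1)$-strict. The excess $e_j(Q_j)$ is $1$ if $j<d/2$, and is $2$ if
$j=d/2$.
\end{exam}

\begin{exam}\label{exam:sum}
The connected sum $P\#P'$ is formed by deleting a facet from each of $P$ and $P'$
and identifying the boundaries of these facets. For $0<i<d$,
\begin{equation}\label{eqn:sum}
h_i(P\#P')=h_i(P)+h_i(P'),\qquad e_i(P\#P')=e_i(P)+e_i(P').
\end{equation}
Indeed, in each rank $i<d$, both the number of faces and the number of their
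vertex sets are obtained by adding those of $P$ and $P'$ and subtracting
$\binom di$.
\end{exam}

\begin{exam}
The vector $h=(1,5,3,4,3,5,1)$ satisfies (1)--(4) for $r=4$ but not for $r=5$. So
it belongs to a $5$-sphere whose $3$-skeleton is a simplicial complex, although it
is not unimodal. Apply Theorem~\ref{theo:excess} with $r=5$. Condition (2) for
$h'$ gives $e\le3$, and condition (3) gives $e\ge 3$. Hence every such sphere has
$e_5=3$.
\end{exam}

The rest of this section is motivation and is not used in the proofs. Suppose that
$P$ is dual to the orbit space of a torus manifold $X$ of dimension $2d$ without
odd cohomology. Then $H^*(X)$ is an Artinian reduction of the face ring of $P$,
and $h_i=b_{2i}(X)$ \cite{ma-pa06}. For example, $Q_j$ corresponds to
$S^{2j}\times S^{2d-2j}$. By Lemma~\ref{lemm:gen} below, $P$ is $r$-strict exactly
when $H^2(X;\Q)$ generates the rational cohomology up to degree $2r$. This
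explains (2).

A face of rank greater than $r$ corresponds to a submanifold of dimension less
than $2(d-r)$. Blowing up all of these submanifolds turns $P$ into a simplicial
complex, and it raises the numbers $b_{2i}(X)$ with $d-r\le i\le r$ by one and the
same amount. So the $g$-theorem survives in this range, which is (3).

For the converse we have to enlarge $h_i$ and $h_{d-i}$ for small $i$ without
repeating a face of small rank. The sphere $Q_i$ cannot be used, since it repeats
a face of rank $i$. We use instead the double of a simplicial ball, which repeats
only the interior faces of the ball. This is a topological counterpart of the
trivial extensions with which Stanley \cite{stan78} produced Gorenstein algebras
with non-unimodal Hilbert functions. The middle of the $h$-vector is supplied by a
sphere of Billera--Lee type. A connected sum along a single facet would not give
enough vectors, so the two spheres will be glued along a large common ball.

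\section{Face rings}\label{sect:ring}

We recall some facts from \cite[Sections 3 and 4]{stan91}. The face ring $A_P$
over an infinite field has a generator of degree $\rank y$ for each $y\in P$, with
$\hat0=1$. The relations are $yy'=(y\wedge y')\sum z$, where $z$ runs over the
minimal upper bounds of $y$ and $y'$, and $yy'=0$ if there is no upper bound. The
\emph{standard monomials} $y_1\cdots y_p$ with $\hat 0<y_1\le\dots\le y_p$ form a
basis. If $I$ is a set of vertices and $x_I$ is their product, the relations give
\begin{equation}\label{eqn:xI}
x_I=\sum_{\A(y)=I}y.
\end{equation}
Fix a linear system of parameters $\Theta$. Put $A=A_P/(\Theta)$, and let $B$ be
the subalgebra of $A$ generated by $A_1$. If $P$ is Gorenstein* over the ground
field, then $\dim A_i=h_i$ and $A$ is Gorenstein, so the products
$A_i\times A_{d-i}\to A_d$ are perfect pairings.

\begin{lemm}\label{lemm:gen}
If $P$ is $(r-1)$-strict, then $B_i=A_i$ for $i<r$, and $\dim A_r/B_r=e_r(P)$.
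\end{lemm}

\begin{proof}
Let $C\subset A_P$ be the subalgebra generated by the vertices. By
\eqref{eqn:xI}, it contains every face of rank less than $r$. Hence
$C_i=(A_P)_i$ for $i<r$, and $C_r$ contains every standard monomial of degree $r$
with at least two factors.

A monomial of degree $r$ in the vertices which is not square-free has the form
$x_{I_1}\cdots x_{I_p}$ with $\emptyset\ne I_1\subset\dots\subset I_p$, $p\ge2$
and $\#I_p<r$. It is therefore zero or a standard monomial with $p$ factors. So
$(A_P)_r/C_r$ is the span of $P_r$ modulo the sums \eqref{eqn:xI} with $\#I=r$,
and its dimension is $e_r(P)$. Finally, $\Theta\cdot(A_P)_{r-1}\subset C_r$, so
this quotient equals $A_r/B_r$.
\end{proof}

By Macaulay's theorem \cite[Section II.2]{stan96}, a graded algebra $R$ generated
in degree one satisfies $\dim R_{i+1}\le(\dim R_i)\mac{i}$ for $i\ge1$.

\begin{lemm}\label{lemm:nec}
Let $2\le r\le d-1$, and let $P$ be $(r-1)$-strict and Gorenstein* over some
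field. Form $h'$ from $h=h(P)$ and $e=e_r(P)$. Then $h'$ satisfies \textup{(1)}
and \textup{(2)}, and \textup{(b)} holds.
\end{lemm}

\begin{proof}
By the universal coefficient theorem $P$ is Gorenstein* over $\Q$, and we work
over $\Q$. Lemma~\ref{lemm:gen} gives $\dim B_i=h_i$ for $i<r$ and
$\dim B_r=h'_r$. This proves (1). It also proves (2) when $r\le d/2$.

Let $r>d/2$ and $s=d-r$. For $i<s$ we have
$h'_{i+1}\le h_{i+1}\le h_i\mac{i}=(h'_i)\mac{i}$. Let $R$ be the quotient of $B$
by the ideal whose part of degree $i$ is $\{u\in B_i\mid uB_{d-i}=0\}$. Then
$\dim R_i$ is the rank of the pairing $B_i\times B_{d-i}\to A_d$. For $s<i<r$ the
two factors are $A_i$ and $A_{d-i}$, so the rank is $h_i$. For $i=s$ and $i=r$ the
rank is $\dim B_r$, because $B_s=A_s$. Thus $\dim R_i=h'_i$ for $s\le i\le r$, and
Macaulay's theorem for $R$ gives the remaining inequalities in (2).

Suppose that $\sum h_i=\#P_d$ is odd. Then some set $I$ is the vertex set of an
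odd number of facets. Masuda \cite[Sections 4 and 5]{masu05} constructs a linear
map $\ind\colon A_d\to\Q$ such that $\ind(x_I)$ is a non-zero multiple of
$\sum_{\A(y)=I}\epsilon(y)$, where each $\epsilon(y)$ is $\pm1$. Hence $x_I\ne0$
in $B$, and $B_i\ne0$ for $0\le i\le d$. It follows that all $h_i$, as well as
$h'_r=\dim B_r$, are positive.
\end{proof}

\section{Subdivisions}\label{sect:sub}

Subdividing a face of high rank does not disturb the middle of the $g$-vector. An
algebraic form of this principle for simplicial complexes appears in
\cite{bo-pa20}. We need the following numerical form.

\begin{lemm}\label{lemm:sub}
Let $d/2<r\le d$. Suppose that $P$ is $(r-1)$-strict and that $\Gamma(P)$ is a
closed homology manifold over some field. Then $\Gamma(P)$ has a subdivision
$\Sigma$ which is a simplicial complex and satisfies, for $d-r<i\le d/2$,
\[
g_i(\Sigma)=
\begin{cases}
g_i(P)+e_r(P)&\text{if $i=d-r+1$,}\\
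g_i(P)&\text{otherwise.}
\end{cases}
\]
\end{lemm}

\begin{proof}
For each vertex set occurring in rank $r$, mark all but one of the faces with that
vertex set. Let $U$ consist of the $e_r(P)$ marked faces and of all faces of rank
greater than $r$. Perform a stellar subdivision at each face in $U$, in order of
decreasing rank, and call the result $\Sigma$.

Since $U$ is closed upwards, a cell of $\Sigma$ is spanned by a face $z\notin U$
and the barycenters of faces $y_1,\dots,y_p\in U$, where $z<y_1<\dots<y_p$ and
$p\ge0$. Its vertices determine $y_1,\dots,y_p$ and $\A(z)$. They determine $z$ as
well, by the choice of $U$. So $\Sigma$ is a simplicial complex.

Consider the step at a face $y$ of rank $j$, and let $L$ be the link of $y$ at
that moment. Each cell $y*z$ with $z\in L$ is replaced by the cells $v*y'*z$ with
$y'<y$, where $v$ is the new vertex. The rank generating function in a variable
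$u$ thus increases by that of $L$ multiplied by $u((1+u)^j-u^j)-u^j$. Substituting
$u=t/(1-t)$ and multiplying by $(1-t)^{d+1}$, we find that
$(1-t)h(t)=\sum g_it^i$ increases by
\[
(t-t^j)\,h_L(t).
\]
The link $L$ is a homology sphere, so $h_L$ is monic of degree $d-j$. As
$j\ge r>d/2$, the term $t^jh_L(t)$ contributes nothing in degrees at most $d/2$.
In degrees greater than $d-r$, the term $th_L(t)$ contributes nothing if $j>r$,
and contributes $t^{d-r+1}$ if $j=r$.
\end{proof}

\section{Squeezed balls}\label{sect:ball}

We use the balls of Billera--Lee \cite{bi-le81} and Kalai \cite{kala88}. We index
their facets by partitions, which makes it easy to compare balls of different
dimensions.

A partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ is padded with zeros, and
its length $l(\lambda)$ is the number of its positive parts. We write
$\lambda\subset\nu$ if $\lambda_i\le\nu_i$ for all $i$. An \emph{order ideal} is a
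finite set of partitions which is closed downwards under $\subset$. Put
\[
F(\lambda)=\bigcup_{i\ge1}\{\lambda_i-2i+1,\ \lambda_i-2i+2\}\subset\Z,
\qquad F_n(\lambda)=\{v\in F(\lambda)\mid v>-n\}.
\]
The pairs in this union are disjoint, and they decrease as $i$ increases. The
maximal runs of consecutive integers in $F(\lambda)$ are the half-line ending at
$-2l(\lambda)$ and finitely many runs of even length. If $2l(\lambda)\le n$, then
$F_n(\lambda)$ has $n$ elements. We also put
\[
R(\lambda)=\{\lambda_i-2i+2\mid 1\le i\le l(\lambda)\}.
\]
For a non-empty order ideal $\cJ$ of partitions of length at most $n/2$, where
$n\ge2$, let $B_n(\cJ)$ be the simplicial complex with facets $F_n(\lambda)$,
$\lambda\in\cJ$. The next lemma is known from \cite{bi-le81,kala88}; we prove it
in the present notation.

\begin{lemm}\label{lemm:shell}
If $R(\lambda)\subset F(\nu)$, then $\lambda\subset\nu$. The complex $B_n(\cJ)$ is
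a PL $(n-1)$-ball, and it is the disjoint union of the intervals
$[R(\lambda),F_n(\lambda)]$, $\lambda\in\cJ$. In particular, $h_j(B_n(\cJ))$ is
the number of partitions of length $j$ in $\cJ$.
\end{lemm}

\begin{proof}
Two elements of $R(\lambda)$ differ by at least two, so they lie in different
pairs of $F(\nu)$. The $i$-th largest one therefore lies in the $i$-th pair or in
a later one. This gives $\lambda_i\le\nu_i$.

Let $v=\lambda_i-2i+2\in R(\lambda)$, and let $p$ be the last index with
$\lambda_p=\lambda_i$. Lowering each of $\lambda_i,\dots,\lambda_p$ by one gives a
partition $\nu\subsetneq\lambda$ with $F(\lambda)\setminus\{v\}\subset F(\nu)$.
Together with the first assertion, this shows that listing $\cJ$ by increasing
$\sum\lambda_i$ gives a shelling in which $R(\lambda)$ is the minimal new face of
$F_n(\lambda)$.

By Gale's evenness condition, $B_n(\cJ)$ is a proper subcomplex of the boundary of
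a cyclic $n$-polytope. Being shellable, it is a PL ball \cite{da-kl74}.
\end{proof}

Formula \eqref{eqn:h} defines a polynomial for any set of faces, and it is
additive over disjoint unions. For a simplicial $(n-1)$-ball $K$ with set of
interior faces $\Int K$, the Dehn--Sommerville relations
\cite[Section II.7]{stan96} read
\begin{equation}\label{eqn:DS}
h_{\Int K}(t)=t^nh_K(1/t),\qquad (1-t)h_{\partial K}(t)=h_K(t)-t^nh_K(1/t).
\end{equation}
So if $h_j(K)=0$ for $j>k$, then $K$ has no interior face of rank less than $n-k$,
and it has exactly $h_k(K)$ interior faces of rank $n-k$.

Let $\mu^-$ denote the partition obtained by lowering every positive part of $\mu$
by one. The map $\mu\mapsto\mu^-$ is a bijection from the partitions of length $j$
to the partitions of length at most $j$.

\begin{lemm}\label{lemm:meet}
Let $k\le d/2$. Let $\cU$ and $\cW$ be non-empty order ideals of partitions of
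length at most $k$ and at most $d/2$ respectively, and suppose that the order
ideal
\[
\cG=\{\mu\mid l(\mu)\le k,\ \mu^-\in\cW\}
\]
is contained in $\cU$. Put $K=B_d(\cU)$ and $D=B_d(\cG)$, and let $S$ be the
sphere $\partial B_{d+1}(\cW)$ with $1$ added to every vertex. Then $K\cap S=D$.
Moreover, $h_j(S)=\#\{\lambda\in\cW\mid l(\lambda)\le j\}$ for $j\le d/2$, and
$h_j(D)=h_j(S)$ for $j\le k$.
\end{lemm}

\begin{proof}
The values of $h_j(S)$ and $h_j(D)$ follow from Lemma~\ref{lemm:shell},
from \eqref{eqn:DS} and from the bijection above.

We show that $D\subset S$. If $\mu\in\cG$ has length $j$, then
\[
F(\mu^-)+1=F(\mu)\cup\{1-2j\}.
\]
Hence $F_d(\mu)$ is a face of codimension one in $F_{d+1}(\mu^-)+1$. Suppose that
$F_{d+1}(\nu)+1=F_d(\mu)\cup\{v\}$ for some $\nu\in\cW$. Both $F(\nu)+1$ and
$F(\mu)$ contain all integers up to $-d$, so $F(\nu)+1=F(\mu)\cup\{v\}$. If
$v\ne1-2j$, then $v$ lies in a finite maximal run of odd length, which is
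impossible. Thus $F_d(\mu)$ lies in only one facet of the translated ball, and it
belongs to $S$.

Since $D\subset S$ and $h_j(D)=h_j(S)$ for $j\le k$, the complexes $D$ and $S$
have the same faces of rank at most $k$. Now let $y\in K\setminus D$. We have
$R(\mu)\subset y\subset F_d(\mu)$ for some $\mu\in\cU$, and $\mu\notin\cG$. By the
first assertion of Lemma~\ref{lemm:shell}, $R(\mu)$ is not in $D$. Its rank is at
most $k$, so it is not in $S$ either. Therefore $y\notin S$.
\end{proof}

We now order partitions lexicographically, comparing first parts first. The
bijections $\mu\mapsto\mu^-$ preserve this order. The constructive half of
Macaulay's theorem \cite[Section II.2]{stan96}, read through the correspondence
between $\lambda$ and the monomial $x_{\lambda_1}\cdots x_{\lambda_{l(\lambda)}}$,
says the following.
\begin{itemize}
\item[(M)] Let $j\ge1$ and $b\le a\mac{j}$. Deleting a part from one of the first
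$b$ partitions of length $j+1$ gives one of the first $a$ partitions of length
$j$.
\end{itemize}

\begin{theo}\label{theo:glue}
Let $d\ge3$, $m=\lfloor d/2\rfloor$ and $1\le k\le m$. Let
$u_0=1,u_1,\dots,u_k$ and $w_k\le\dots\le w_m$ be non-negative integers such that
\begin{enumerate}
\item[(i)] $u_{i+1}\le u_i\mac{i}$ for $1\le i<k$, and $w_k\le u_k$,
\item[(ii)] $w_{k+1}\le w_k\mac{k}$ if $k<m$,
\item[(iii)] $w_{i+1}-w_i\le(w_i-w_{i-1})\mac{i}$ for $k<i<m$.
\end{enumerate}
Then there is a $(d-k-1)$-strict simplicial poset $P$ such that $\Gamma(P)$ is a
PL $(d-1)$-sphere, $e_{d-k}(P)=u_k-w_k$, and
\[
h_i(P)=
\begin{cases}
u_i&\text{if $i\le k$ and $i<d/2$,}\\
2u_k-w_k&\text{if $i=k=d/2$,}\\
w_i&\text{if $k<i\le m$.}
\end{cases}
\]
\end{theo}

\begin{proof}
Let $\cU$ consist of the first $u_j$ partitions of length $j$ for each $j\le k$.
Let $\cW$ consist of the first $w_k$ partitions of length \emph{at most} $k$,
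together with the first $w_j-w_{j-1}$ partitions of length $j$ for each $j$ with
$k<j\le m$.

We check that these are order ideals. Lowering one part of a partition by one
makes it lexicographically smaller, and either keeps the length or deletes a part.
So $\cU$ is an order ideal by (i) and (M). For $\cW$, in view of (iii) and (M), we
only have to consider the passage from length $k+1$ to length $k$.

Assume $k<m$, and let $Z$ be the set of the first $w_{k+1}$ partitions of length
at most $k+1$. Let $\lambda\in Z$ have length at most $k$. Then
$(\lambda_1+1,\dots,\lambda_k+1,1)$ is one of the first $w_{k+1}$ partitions of
length $k+1$. By (ii) and (M), $(\lambda_1+1,\dots,\lambda_k+1)$ is one of the
first $w_k$ partitions of length $k$, so $\lambda\in\cW$. It follows that at least
$w_{k+1}-w_k$ members of $Z$ have length $k+1$. Hence $Z$ contains all members of
$\cW$ of that length. Deleting the last part of such a member gives a partition of
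length $k$ in $Z$, and we have just seen that it lies in $\cW$. So $\cW$ is an
order ideal.

Next, let $l(\mu)\le k$ and $\lambda=\mu^-\in\cW$. Since $w_k\le u_k$, the
partition $(\lambda_1+1,\dots,\lambda_k+1)$ lies in $\cU$. It contains $\mu$, so
$\mu\in\cU$. Thus $\cG\subset\cU$.

Put $K=B_d(\cU)$. Glue $K$ to a second copy of itself along $\partial K$, and call
the resulting PL sphere $2K$. If $\cW$ is empty, let $P=2K$, and let $S$ and $D$
be empty sets of faces. Otherwise take $S$ and $D$ from Lemma~\ref{lemm:meet}.
Remove $\Int D$ from the second copy of $K$ in $2K$, remove $\Int D$ from $S$, and
glue the two remainders along $\partial D$ to obtain $P$. Each remainder is a PL
ball by Newman's theorem \cite[Corollary 3.13]{ro-sa72}, so $\Gamma(P)$ is a PL
sphere.

In both cases, the set of faces of $P$ is the disjoint union of
\[
K,\qquad S\setminus D,\qquad\text{a second copy of }\Int K\setminus\Int D.
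\]
With $E(t)=h_K(t)-h_D(t)$, formula \eqref{eqn:DS} gives
\[
h_P(t)=h_S(t)+E(t)+t^dE(1/t).
\]
Here $E(t)=\sum_{j\le k}(u_j-h_j(S))t^j$, and $h_j(S)=w_j$ for $k\le j\le m$. This
gives the stated $h$-vector.

Interior faces of $K$ have rank at least $d-k\ge2$, so no vertex has been doubled.
Since $K\cap S=D$, the faces in $K$ and in $S\setminus D$ have pairwise distinct
vertex sets. Hence $e_i(P)$ is the number of faces of rank $i$ in
$\Int K\setminus\Int D$. This number is zero for $i<d-k$, and for $i=d-k$ it is
$h_k(K)-h_k(D)=u_k-w_k$.
\end{proof}

\section{Gorenstein* simplicial posets}\label{sect:gore}

We use the $g$-theorem in the following form
\cite{pa-pe20,APP,ka-xi23}: a simplicial complex of rank $d$ which is Gorenstein*
over a field of characteristic two satisfies (3) with $r=d$.

\begin{proof}[Proof of Theorem~\ref{theo:excess}]
Suppose that $P$ exists. By Lemma~\ref{lemm:nec}, it remains to check (3) for
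$h'$. This condition is empty when $r\le\lceil d/2\rceil$. Otherwise $\kk$ has
characteristic two. The complex $\Sigma$ of Lemma~\ref{lemm:sub} is Gorenstein*
over $\kk$, and $g_i(\Sigma)=h'_i-h'_{i-1}$ for $d-r<i\le d/2$. So (3) follows
from the $g$-theorem for $\Sigma$.

Conversely, assume (a) and (b). We construct a PL sphere, which is Gorenstein*
over every field.

\smallskip
\noindent
\emph{Case $r>d/2$.} Apply Theorem~\ref{theo:glue} with $k=d-r$, $u_i=h_i$ and
$w_i=h'_i$. Since $k\le r-1$, hypothesis (i) follows from (2) for $h$ and from
$e\ge0$. Hypothesis (ii) is part of (2) for $h'$. The monotonicity of the $w_i$
and hypothesis (iii) are (3) for $h'$. The resulting poset is $(r-1)$-strict, has
$h$-vector $h$, and has $e_r=h_k-h'_k=e$.

\smallskip
\noindent
\emph{Case $r=d/2$.} Let $\delta\in\{0,1\}$ be the parity of $e$. If $h'_r=0$,
then $e=h_r\equiv\sum h_i\pmod 2$, and $\delta=0$ by (b). So in any case
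$h'_r\ge\delta$. Apply Theorem~\ref{theo:glue} with $k=r$, $u_i=h'_i$ and
$w_r=h'_r-\delta$. We get an $(r-1)$-strict sphere with $e_r=\delta$, whose
$h$-vector agrees with $h$ except that its middle entry is $h'_r+\delta$. Take its
connected sum with $(e-\delta)/2$ copies of $Q_r$. By Example~\ref{exam:Q} and
\eqref{eqn:sum}, the result is as required.

\smallskip
\noindent
\emph{Case $r<d/2$.} Let $\delta\in\{0,1\}$ be the parity of $\sum h_i$. By (b),
$h'_i\ge\delta$ for all $i$. Apply Theorem~\ref{theo:glue} with $k=r$, $u_i=h'_i$
and all $w_i$ equal to $\delta$. Since $d-r-1\ge r$, we get an $r$-strict sphere.
Its $h$-numbers are $h'_i$ for $i\le r$ and $\delta$ for $r<i\le d/2$. Take its
connected sum with $e$ copies of $Q_r$, with $h_j-\delta$ copies of $Q_j$ for each
$j$ with $r<j<d/2$, and, if $d$ is even, with $(h_{d/2}-\delta)/2$ copies of
$Q_{d/2}$. The last number is an integer because $h$ is symmetric. Again
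Example~\ref{exam:Q} and \eqref{eqn:sum} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The case $r=1$ is \cite{stan91,masu05}. For $2\le r\le d-1$ we argue by induction
on $r$. Conditions (1)--(4) for $r$ imply those for $r-1$. By induction, the
$h$-vector of an $r$-strict Gorenstein* poset also satisfies the conditions for
$r-1$. So both directions follow from Theorem~\ref{theo:excess} with $e=0$.

For $r=d$, sufficiency is the theorem of Billera and Lee \cite{bi-le81}.
Conditions (1) and (4) are necessary by the case $r=1$, condition (2) by
Lemma~\ref{lemm:gen}, and condition (3) by the $g$-theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:mfd}]
We work over an infinite field of characteristic two, over which $M$ is
orientable. Conditions (1) and (4) for $h''$ are \cite[Theorem 2.4]{mura13}.

By \cite[Theorem 2.2 and Section 6]{no-sw09}, we have $\dim A_d=1$, and for
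$0<i<d$ the space $A_i$ has a subspace of codimension $h''_i$ which is annihilated
by $A_1$. For $1\le i<r$, divide $B$ by this subspace. Lemma~\ref{lemm:gen} and
Macaulay's theorem give $h''_{i+1}\le\dim A_{i+1}\le(h''_i)\mac{i}$, which is (2).

For (3) we may assume $r>d/2$. Take $\Sigma$ from Lemma~\ref{lemm:sub}. Since
$h''-h$ depends only on $M$, the differences $h''_i-h''_{i-1}$ are the same for
$P$ and $\Sigma$ when $d-r<i\le d/2$. For a simplicial complex triangulating a
closed connected manifold, $h''$ satisfies (3) with $r=d$. This is the
characteristic two $g$-theorem for manifolds \cite{no-sw09b,APP,ka-xi23}; see
also \cite[Section 1]{la-st25}. So (3) holds for $h''(P)$.

For the second assertion, each summand $S^p\times S^q$ has a simplicial cell
decomposition with $h''=(1,0,\dots,0,1)$ by \cite[Theorem 1.2]{mura13}. As
$p,q\ge r$, this decomposition has $h_1=\dots=h_r=0$. It therefore has exactly
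$\binom di$ faces of each rank $i\le r$. These all lie in a single facet, so the
decomposition is $r$-strict. Form the connected sum of these decompositions and of
a PL sphere given by Theorem~\ref{theo:main}. It decomposes $M$, and it is
$r$-strict by \eqref{eqn:sum}. Its $h''$-vector is the $h$-vector of the sphere,
because $h''_i$ is additive for $0<i<d$ \cite[Lemma 3.1]{mura13}.
\end{proof}

\begin{rema}
The characteristic of $\kk$ was used in Theorems~\ref{theo:main} and
\ref{theo:excess} only to apply the $g$-theorem to a simplicial complex. Hence,
for any field $\kk$ and any $d$, both theorems hold for all $r$ if and only if
every simplicial complex of rank $d$ which is Gorenstein* over $\kk$ satisfies (3)
with $r=d$. We do not decide this question outside characteristic two. A Lefschetz
theorem which would imply it is stated for all infinite fields in
\cite[Theorem I]{APP}. However, the recent preprint \cite{links} reports that a
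rational homology sphere can fail the weak Lefschetz property in characteristic
zero, so we have relied only on the results in characteristic two.
\end{rema}

\end{document}
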